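\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{enumitem}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{GKM theory and equivariant diffeomorphism types in dimension $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify simply-connected, compact $6$-dimensional integer GKM $T^2$-manifolds up to equivariant diffeomorphism, with no condition on the isotropy groups: those with a given graph correspond to immersions of a certain surface into homotopy $4$-spheres. We characterize the graphs that determine the $H$-equivariant diffeomorphism type for every proper closed subgroup $H\subset T^2$. They include the graphs of all actions with connected isotropy groups, and for each of them the statement for $H=T^2$ is equivalent to the smooth $4$-dimensional Poincar\'e conjecture. As applications, we construct infinitely many GKM actions that are equivariantly homeomorphic but not equivariantly diffeomorphic, and show that among actions with an invariant Morse function the graph determines the equivariant diffeomorphism type.
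\end{abstract}

\section{Introduction}

Goertsches, Konstantis and Zoller proved in \cite[Theorem 3.1]{GKZ} that a simply-connected $6$-dimensional integer GKM manifold, subject to a condition on its isotropy groups, is determined up to diffeomorphism by its GKM graph. They used this to identify the Hamiltonian non-K\"ahler examples of Tolman \cite{Tolman} and Woodward \cite{Woodward} with Eschenburg's twisted flag manifold. Their diffeomorphisms come from the classification of $6$-manifolds and take no account of the action. Equivariance was left open, even for a subcircle and for these particular examples; see \cite[Remark 4.8]{GKZ} and \cite[Remark 2.7]{LP}.

The strongest later result we know is due to the same authors \cite[Theorem 1.1]{GKZcorr}. It says that the graph determines the equivariant \emph{homeomorphism} type if every closed stratum of a finite isotropy group contains a fixed point and two weights at some fixed point form a lattice basis. They show by examples that neither condition can be dropped, and point out that the smooth problem is connected to smooth structures in dimension $4$.

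In this paper we give the smooth equivariant classification, without either condition. A GKM graph $\Gamma$ sits inside a compact surface $F$, and Theorem \ref{thm:main} identifies the GKM $T^2$-manifolds with graph $\Gamma$ with certain immersions of $F$ into homotopy $4$-spheres. If two adjacent weights form a basis, a complete set of invariants consists of the homotopy sphere and finitely many nonnegative integers, and all values occur. Otherwise $F$ is closed. In that case the theorem does not give a list, as the classification contains the smooth knot theory of $F$ in $S^4$.

It follows that the diffeomorphism of \cite{GKZ} can be made equivariant for \emph{any given proper closed subgroup} of $T^2$, provided the weights satisfy a simple arithmetic condition. This condition is also necessary, and it holds whenever the isotropy groups are connected (Corollary \ref{cor:rigid}). For each graph satisfying it, equivariance for the whole torus is equivalent to the smooth $4$-dimensional Poincar\'e conjecture. Counterexamples to that conjecture have very recently been proposed, see the discussion in \cite{Conditional}. We do not use them; if they are correct, then no graph determines the $T^2$-equivariant diffeomorphism type.

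Two results on the full torus hold regardless of the conjecture. In Theorem \ref{thm:exotic} we construct infinitely many GKM actions with four fixed points which are topologically conjugate, and smoothly conjugate on every proper closed subgroup, but pairwise not smoothly conjugate. In Theorem \ref{thm:morse} we show that the graph does determine the equivariant diffeomorphism type among actions with an invariant Morse function. This applies to the examples of Tolman, Woodward and Eschenburg.

The proofs take place on the orbit space and do not use the classification of $6$-manifolds. That such orbit spaces are topological $4$-spheres goes back to Karshon--Tolman \cite{KT} and Ayzenberg--Masuda \cite{AM}, and our local orbit map is adapted from \cite{KT}. The thickening of a GKM graph is due to Guillemin--Zara \cite{GZ}. The surface of nonfree orbits, and the ideas of knotting it and of letting strata of coprime orders meet, are from \cite{GKZcorr}. For quasitoric manifolds, Wiemeler \cite{Wiemeler} related equivariant smooth structures to smooth structures on the orbit space. We glue local models by the method of Haefliger--Salem \cite{HS}, and the exotic actions are built from Miyazawa's exotic projective planes in $S^4$ \cite{Miyazawa}.

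\section{Preliminaries}\label{sec:prelim}

Let $T$ be the two-dimensional torus. By a \emph{GKM manifold} we mean a closed, simply-connected smooth $6$-manifold $M$ with $H^{odd}(M,\ZZ)=0$, together with an effective smooth $T$-action such that $M^T$ is finite and the one-skeleton $M_1=\{x\mid \dim T\cdot x\leq 1\}$ is a finite union of invariant two-spheres. Its \emph{GKM graph} is $M_1/T$, each edge $e$ being labelled by the weight $\alpha_e\in\Hom(T,S^1)/\pm1$ of the corresponding sphere.

This graph has the following properties, which we take as the definition of an abstract GKM graph; see \cite[Section 2]{GKZcorr}. It is finite, connected, $3$-valent and has no loops. The three labels at a vertex are pairwise linearly independent and generate $\Hom(T,S^1)\cong\ZZ^2$. Finally there is a \emph{connection}: for each edge $e$, a bijection between the two other edges at one end of $e$ and those at the other end, under which labels agree up to sign modulo $\alpha_e$.

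We fix such a graph $\Gamma$ and a connection. A \emph{marking} of $M$ is a label-preserving isomorphism between $\Gamma$ and the graph of $M$. The graph isomorphisms of \cite{GKZ} may involve an automorphism of $T$. They become label-preserving once one of the actions is composed with that automorphism.

A \emph{corner} is a pair of distinct edges $e,e'$ at a vertex. Its group $\ker\alpha_e\cap\ker\alpha_{e'}$ is cyclic, since the third weight is injective on it, and has order $|\det(\alpha_e,\alpha_{e'})|$. We call these numbers the \emph{orders of $\Gamma$}. The connection carries a corner along either of its edges to a corner with the same group, so the corners are arranged in cycles. Thicken $\Gamma$ to a surface, with a disc for each vertex and a band for each edge, so that the boundary circles follow these cycles. Let $F$ be obtained by attaching a disc to each boundary circle of order greater than $1$.

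The resulting open discs $D$ in $F\setminus\Gamma$ are the \emph{faces}. Each has a nontrivial cyclic group $T_D\subset T$, whose order we call the order of $D$. We orient each face arbitrarily, and write $K\subset F$ for the union of $\Gamma$ and the faces. The surface $F$ is connected, and it has nonempty boundary if and only if $1$ is an order of $\Gamma$.

An \emph{admissible pair} $(Q,f)$ consists of an oriented smooth homotopy $4$-sphere $Q$ and an immersion $f\colon F\to Q$ whose only multiple points are transverse double points between faces of coprime orders. An \emph{equivalence} from $(Q,f)$ to $(Q',f')$ is an orientation-preserving diffeomorphism $g\colon Q\to Q'$ such that $g\circ f=f'\circ\varphi$ for a diffeomorphism $\varphi$ of $F$ with compact support in the union of the faces. For faces $D,D'$ of coprime orders, the \emph{crossing numbers} $n^+(D,D')$ and $n^-(D,D')$ count the positive and the negative points of $f(D)\cap f(D')$. They are invariant under equivalence.

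\begin{rem}\label{rem:shrink}
Let $r_t\colon F\to F$ be an isotopy of embeddings that starts at the identity and is fixed near the preimages of the double points. By isotopy extension, $f\circ r_1$ is carried to $f$ by an ambient isotopy of $Q$. Since $F$ can be shrunk into any neighbourhood of $K$, two pairs are equivalent as soon as $g\circ f=f'\circ\varphi$ holds near $K$.
\end{rem}

We now construct a model for a neighbourhood of the one-skeleton and for its orbit map. Let $\alpha_1,\alpha_2,\alpha_3$ be the labels at a vertex $v$, and put $m_i=|\det(\alpha_j,\alpha_k)|$ for $\{i,j,k\}=\{1,2,3\}$. Choose the signs of the labels so that $\sum m_i\alpha_i=0$. As $\gcd(m_1,m_2,m_3)=1$, the weights identify $T$ with $\{t\in T^3\mid t_1^{m_1}t_2^{m_2}t_3^{m_3}=1\}$, acting on $\CC^3$. Put
\[
y_i=|z_i|^2,\qquad s_i=y_i-\tfrac12(y_j+y_k),\qquad \Phi(z)=[y_1,y_2,y_3]\in\Pi:=\RR^3/\RR(1,1,1).
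\]
The $s_i$ are functions of $\Phi$. Let $W_v\subset\CC^3$ be the union of the three open \emph{arms} $\{s_i<2,\ y_j,y_k<\frac14\}$. Fix a smooth function $\rho\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$, and define the smooth $T$-invariant map
\[
\pi_v=(\Phi,w)\colon W_v\longrightarrow\Pi\times\CC,\qquad w=\prod_{i=1}^3|z_i|^{-m_i\rho(s_i)}z_i^{m_i}.
\]
On the part of the first arm where $z_1\neq0$ we use the coordinates $s=s_1$, $\omega=z_1/|z_1|$, $z_2$, $z_3$. On $\Pi$ we use $s$ and $x=y_2-y_3$. For $1<s<2$ we then have
\begin{equation}\label{eq:arm}
\pi_v=\bigl(s,\ |z_2|^2-|z_3|^2,\ \omega^{m_1}z_2^{m_2}z_3^{m_3}\bigr).
\end{equation}

Suppose that the first edge at $v$ is also the first edge at $v'$, and number the other edges at $v'$ according to the connection. Then $m_2'=m_2$ and $m_3'=m_3$. Both $m_2\alpha_2+m_3\alpha_3$ and $m_2\alpha_2'+m_3\alpha_3'$ are multiples of $\alpha_1$, so $\alpha_j'=\delta\alpha_j+k_j\alpha_1$ for $j=2,3$, with a common sign $\delta$. Glue the parts $1<s<2$ of the two arms by the equivariant map
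\[
s'=3-s,\qquad\omega'=\omega^{\pm1},\qquad z_j'=\omega^{k_j}z_j\ \ (\delta=1),\qquad z_j'=\omega^{k_j}\bar z_j\ \ (\delta=-1),
\]
where $\alpha_1'=\pm\alpha_1$. Then $x'=x$. By \eqref{eq:arm}, $w'$ equals $w$ or $\bar w$ times a power of $\omega$, and this power is trivial because $w$ and $w'$ are invariant.

Doing this for all edges yields a $T$-manifold $W$, whose one-skeleton $W_1$ has graph $\Gamma$. The sets $\Phi(W_v)$ glue to a surface, which we identify near $\Gamma$ with $F$. The $\pi_v$ glue to a smooth map $\pi_W\colon W\to\nu_\Gamma$ into a flat Euclidean plane bundle over this surface.

\begin{lem}\label{lem:model}
The map $\pi_W$ induces a homeomorphism from $W/T$ onto an open neighbourhood of the zero section. It is a submersion where all $z_i$ are nonzero. At a point with $z_3=0$ and $z_1z_2\neq0$ there is a slice with coordinates $(\Phi,\zeta)$, on which the isotropy group $\ZZ_{m_3}$ rotates $\zeta$, such that $\pi_W=(\Phi,\zeta^{m_3})$.
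\end{lem}
\begin{proof}
On a level set of $\Phi$, the vector $y$ runs through a half-open segment in direction $(1,1,1)$ that starts on the boundary of the positive octant. Along it $|w|^2=\prod y_i^{m_i(1-\rho(s_i))}$ starts at $0$ and then has positive derivative. So $\Phi$ and $|w|$ determine the $T^3$-orbit, and do so continuously. If some $z_i$ vanishes, this is a single $T$-orbit. Otherwise the $T$-orbits in it are parametrized by $\arg w$. This proves the first two claims. For the last, take the slice $z_1,z_2>0$. On it $w=uz_3^{m_3}$ with $u$ smooth, positive and invariant, and we put $\zeta=u^{1/m_3}z_3$.
\end{proof}

We call $\Gamma$ \emph{orientable} if $W$ is; compare \cite[Section 2.3]{GKZcorr}. In that case we fix orientations of $W$ and $T$, which orient the total space of $\nu_\Gamma$. A \emph{twist} of $W$ is a map which is the identity outside the gluing regions and has the form $z\mapsto a(s)\cdot z$ on each of them, where $a\colon(1,2)\to T^3$ is smooth and equals $1$ near the ends. A twist covers a fibrewise rotation of $\nu_\Gamma$.

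\begin{lem}\label{lem:skeleton}
Let $M$ be a marked GKM manifold.
\begin{enumerate}[label=(\alph*)]
\item There is a marking-preserving equivariant diffeomorphism $j$ from a neighbourhood of $W_1$ onto a neighbourhood of $M_1$. Its germs at the fixed points can be prescribed. In particular $\Gamma$ is orientable.
\item If $j'$ is another such map, there are an equivariant diffeomorphism $\psi$ of $M$ and a twist $\tau$ with $\psi\circ j=j'\circ\tau$ near $W_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider an edge $e$, numbered as above. The group $\ker\alpha_e$ acts on the normal space $\CC^2$ of its sphere with two irreducible summands of complex type, so its centralizer in $\mathrm O(4)$ is isomorphic to $\U(1)^2$ or $\U(2)$. Let $A_e$ be the group of equivariant isometric bundle automorphisms of $S^1\times\CC^2\to S^1$, where $S^1$ is the $\omega$-circle and rotations of the base are allowed. It is an extension of $S^1$ by this centralizer. Hence it is compact and connected, with maximal torus $T^3$.

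(a) The slice theorem provides $j$ near the fixed points. In both $W$ and $M$, the sphere of $e$ without its poles has normal bundle $(0,3)\times S^1\times\CC^2$. Choose invariant metrics for which $j$ is an isometry near the fixed points. Then $j$ identifies the two normal bundles near the ends of the interval. As $A_e$ is connected, this extends to an equivariant bundle isometry covering a diffeomorphism of the spheres. The normal exponential maps now extend $j$.

(b) We change $j'^{-1}\circ j$ by equivariant isotopies, which extend to $M$. At a fixed point its derivative lies in the connected group $(\CC^*)^3$, so we can make it the identity near the fixed points. Along $e$ we can next make it cover the identity of $(0,3)$. By uniqueness of invariant tubular neighbourhoods \cite[Section VI.2]{Bredon} we can then make it a bundle isometry, without changing it near the poles. It is now given by a loop in $A_e$. This loop can be deformed into $T^3$, because $\pi_1(T^3)\to\pi_1(A_e)$ is onto, and can be concentrated in $(1,2)$.
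\end{proof}

We shall glue local models with the following result of Haefliger and Salem \cite[Sections 3 and 4]{HS}. An isomorphism between two orbit maps onto the same space is an equivariant diffeomorphism covering the identity.

\begin{lem}\label{lem:glue}
Let a topological manifold $Q$ be covered by open sets $U_i$, and let $X_i\to U_i$ be orbit maps of smooth, generically free $T$-actions that are locally isomorphic over the overlaps. If $H^3(Q,\ZZ)=0$, there is a smooth $T$-manifold with an orbit map onto $Q$ that is locally isomorphic to the given ones. If $H^2(Q,\ZZ)=0$, any two such are isomorphic.
\end{lem}
\begin{proof}
By \cite[Theorem 3.1]{HS}, an equivariant diffeomorphism that preserves every orbit is of the form $x\mapsto u(x)\cdot x$ for a smooth invariant $T$-valued function $u$. These functions form a sheaf $\mathcal T$ on $Q$. It is the quotient of the fine sheaf of smooth invariant $\mft$-valued functions by $\ZZ^2$, so $H^i(Q,\mathcal T)\cong H^{i+1}(Q,\ZZ^2)$ for $i\geq1$. After refining the cover, choose isomorphisms over the double overlaps. Their failure to be compatible is a \v Cech $2$-cocycle in $\mathcal T$, and they can be corrected if its class vanishes. In the same way, local isomorphisms between two solutions differ by a $1$-cocycle.
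\end{proof}

\section{Orbit spaces and equivariant diffeomorphism type}

This section is devoted to the following classification. All maps between marked manifolds are required to respect the markings.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an orientable GKM graph, for instance the graph of a GKM manifold.
\begin{enumerate}[label=(\alph*)]
\item The equivariant diffeomorphism classes of GKM manifolds marked by $\Gamma$ are in bijection with the equivalence classes of admissible pairs $(Q,f)$. Here $Q$ is the orbit space and $f(K)$ is the set of nonfree orbits.
\item Assume that $1$ is an order of $\Gamma$. Then a marked GKM manifold is determined up to equivariant diffeomorphism by its crossing numbers and the oriented diffeomorphism type of $Q$. Every family of nonnegative integers $n^\pm(D,D')$, indexed by the unordered pairs of faces of coprime orders, occurs together with every oriented homotopy $4$-sphere.
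\item Under the assumption of (b), the following are equivalent for marked GKM manifolds $M$ and $N$:
\begin{enumerate}[label=(\roman*)]
\item They have the same crossing numbers.
\item They are equivariantly homeomorphic.
\item For every closed subgroup $H\neq T$ there is an $H$-equivariant diffeomorphism $M\to N$ which restricts to a $T$-equivariant diffeomorphism between neighbourhoods of the sets of nonfree orbits.
\end{enumerate}
\end{enumerate}
\end{thm}

The two hypotheses of \cite[Theorem 1.1]{GKZcorr} say that the crossing numbers vanish and that $1$ is an order. The next statement does not refer to markings.

\begin{cor}\label{cor:rigid}
For the graph $\Gamma$ of a GKM manifold the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item One of the orders of $\Gamma$ is $1$, and no two orders greater than $1$ are coprime.
\item Any two GKM manifolds with graph $\Gamma$ are equivariantly homeomorphic.
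\item Any two GKM manifolds with graph $\Gamma$ are $H$-equivariantly diffeomorphic for every closed subgroup $H\neq T$.
\end{enumerate}
If they fail, there is a finite subgroup $H$ for which infinitely many $H$-equivariant homeomorphism types occur. Moreover, $\Gamma$ determines the $T$-equivariant diffeomorphism type if and only if (i) holds and every homotopy $4$-sphere is diffeomorphic to $S^4$.
\end{cor}

If the isotropy groups are connected, all orders equal $1$ and (i) holds.

\begin{rem}
A diffeomorphism as in Theorem \ref{thm:main}(c) induces the ring isomorphism of \cite[Theorem 3.1(a)]{GKZ}, so part (c) of that theorem, on almost complex structures, applies to it. Indeed, the restrictions of a class in $H^2_T(M,\ZZ)$ to the two ends of $e$ differ by $\pm\alpha_e$ times its value on the sphere of $e$. Hence both isomorphisms preserve these values. The values determine the underlying class in $H^2(M,\ZZ)$, because $\Gamma$ is connected and restriction to $M^T$ is injective. Both isomorphisms also preserve the Thom class of a fixed point, so they agree in degree $6$, and then in degree $4$ by Poincar\'e duality.
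\end{rem}

To prove Theorem \ref{thm:main} we first associate local models to an admissible pair $(Q,f)$. Let $\nu$ be the normal bundle of $f$. Both $\nu$ and $\nu_\Gamma$ have oriented total spaces, so near $\Gamma$ they have the same first Stiefel--Whitney class. This class determines a plane bundle over a graph. We may therefore identify them near $\Gamma$, and since $w\mapsto\bar w$ is an automorphism of $\nu_\Gamma$, we may do so respecting the orientations of the total spaces. Over a face, the orientations of the face and of $Q$ orient the fibres of $\nu$.

A \emph{tube} for $(Q,f)$ consists of such an identification, a Euclidean metric on $\nu$ extending that of $\nu_\Gamma$, and an immersed tubular neighbourhood $\iota\colon\nu\to Q$, defined near the zero section, such that each point of $Q\setminus f(\Gamma)$ is the centre of an \emph{adapted chart} $(w_1,w_2)\in\CC^2$. By this we mean that the faces meeting the chart are coordinate axes, and that if $\{w_i=0\}$ is a face, then the fibres of $\nu$ over it are parallel to the $w_i$-axis, with $w_i$ as an oriented isometric linear coordinate. This is a condition only at the double points, where it is the usual plumbing. So tubes exist.

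In an adapted chart let $p$ and $q$ be the orders of the faces $\{w_1=0\}$ and $\{w_2=0\}$, with the value $1$ if there is no such face. For a face $D$ of order $m$, identify $T_D$ with the group $\ZZ_m$ of $m$-th roots of unity through its action on the coordinate $\zeta$ of Lemma \ref{lem:model}, conjugating $\zeta$ if necessary to match the orientation of the fibres. As $p$ and $q$ are coprime, this embeds $\ZZ_p\times\ZZ_q$ in $T$. The local model over the chart is
\begin{equation}\label{eq:seifert}
T\times_{\ZZ_p\times\ZZ_q}\CC^2\longrightarrow\CC^2,\qquad[t,\zeta_1,\zeta_2]\longmapsto(\zeta_1^p,\zeta_2^q).
\end{equation}
Over a small neighbourhood of $f(\Gamma)$ the local model is $\iota\circ\pi_W$.

These models are locally isomorphic over the overlaps. Over free orbits they are principal bundles. Along a face of order $m$, the claim follows from Lemma \ref{lem:model} and the fact that a change of fibre coordinate $w\mapsto e^{i\theta}w$, with $\theta$ a function on the face, lifts to $\zeta\mapsto e^{i\theta/m}\zeta$. The coordinates $(\zeta_1,\zeta_2)$ also make $Q\setminus f(\Gamma)$ a smooth orbifold.

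A \emph{presentation} of a marked $T$-manifold $M$ is an admissible pair with a tube, together with an orbit map $\pi\colon M\to Q$ which respects the marking and is locally isomorphic to these models.

\begin{prop}\label{prop:realize}
Every admissible pair with a tube presents a $T$-manifold $M$, unique up to isomorphism over $Q$. It is a GKM manifold marked by $\Gamma$.
\end{prop}
\begin{proof}
Existence and uniqueness follow from Lemma \ref{lem:glue}. By construction $M$ is closed and connected, the action is effective, and the one-skeleton is a union of spheres with graph $\Gamma$.

Since there is a fixed point, the action lifts to the universal cover $\widetilde M$ and commutes with the deck transformations. By the local models, each isotropy group $T_x$ is generated by subgroups $G$ for which $x$ is joined to a $T$-fixed point by a path in $M^G$. Every lift of such a path ends in a $T$-fixed point and is therefore fixed by $G$. So the points over $x$ have isotropy group $T_x$, which means that the deck group acts freely on $\widetilde M/T$. Thus $\widetilde M/T\to Q$ is a connected covering with group $\pi_1(M)$, and $\pi_1(M)=1$.

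It remains to show $H^3(M,\FF_\ell)=0$ for every prime $\ell$. We use coefficients in $\FF_\ell$ and let $V$ be the number of vertices, so that $b_1(\Gamma)=V/2+1$. Put $M^\circ=M\setminus M_1$ and $Q^\circ=Q\setminus f(\Gamma)$. As $M_1$ has codimension $4$, we have $H^i_T(M^\circ)=H^i_T(M)$ for $i\leq2$. By the Serre spectral sequence this group vanishes for $i=1$ and has dimension $b_2(M)+2$ for $i=2$.

Let $B\subset Q^\circ$ be the union of the images of the $n$ faces whose order is divisible by $\ell$. These are disjoint, properly embedded open discs. Outside $B$ the isotropy groups have order prime to $\ell$, so there the equivariant cohomology is that of the orbit space. The Gysin sequences of $\pi^{-1}(B)\subset M^\circ$ and of $B\subset Q^\circ$ read
\begin{gather*}
0\to H^1(Q^\circ\setminus B)\to\FF_\ell^{\,n}\to H^2_T(M^\circ)\to H^2(Q^\circ\setminus B),\\
0\to H^1(Q^\circ\setminus B)\to\FF_\ell^{\,n}\to H^2(Q^\circ)\to H^2(Q^\circ\setminus B)\to H^1(B)=0.
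\end{gather*}
With Alexander duality they give $b_2(M)+2\leq\dim H^2(Q^\circ)=V/2+1$. Since $V=\chi(M)=2+2b_2(M)-b_3(M)$, we obtain $b_3(M)=0$.
\end{proof}

\begin{prop}\label{prop:exist}
Every marked GKM manifold $M$ has a presentation. Given $j$ as in Lemma \ref{lem:skeleton}, it can be chosen so that $\pi\circ j=\iota\circ\pi_W$ near $W_1$.
\end{prop}
\begin{proof}
We begin with a standard application of Smith theory; compare \cite[Section 2]{MP}. For a finite $\ell$-group $P\subset T$,
\[
\dim H^*(M^P,\FF_\ell)\leq\dim H^*(M,\FF_\ell)=\chi(M)=\chi(M^T)=\chi(M^P).
\]
So every component $C$ of $M^P$ has $H^{odd}(C,\FF_\ell)=0$, and contains a $T$-fixed point because $\chi(C)>0$. Suppose $P\neq1$ and $C\not\subset M_1$. At the fixed point, $C$ is then tangent to the sum of exactly two weight spaces. The kernel $T_C$ of the action on $C$ is the cyclic group of that corner, and it acts faithfully by rotations on the normal planes of $C$.

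Let $x\notin M_1$. Each nontrivial Sylow subgroup of $T_x$ lies in $T_C$ for such a component $C$ through $x$. Hence $T_x$ is cyclic and is generated by these groups $T_C$. Two different components $C,C'$ have different tangent spaces at $x$, so $T_C\cap T_{C'}=1$ and the two orders are coprime. One of the groups, say $T_C$, has order at least $3$. Its only invariant planes in the $4$-dimensional slice at $x$ are its fixed plane and the orthogonal complement, and the latter must be the fixed plane of $T_{C'}$. So at most two components pass through $x$, and a neighbourhood of the orbit has the form \eqref{eq:seifert}, with $p$ and $q$ coprime. Together with Lemmas \ref{lem:model} and \ref{lem:skeleton} this shows that $Q=M/T$ is a closed topological $4$-manifold.

These local descriptions also show that $C/T$ is a compact connected surface whose boundary is a nonempty union of cycles of corners with group $T_C$. The map $\pi_1(C)\to\pi_1(C/T)$ is onto, so $H^1(C/T,\FF_\ell)=0$ and $C/T$ is a disc. Each cycle of order greater than $1$ lies in exactly one such $C/T$. Thus these discs correspond bijectively to the faces.

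Likewise $Q$ is simply-connected. With rational coefficients $H^2(Q\setminus\Gamma)=H^2_T(M\setminus M_1)=H^2_T(M)$, which has dimension $b_2(M)+2=V/2+1=b_1(\Gamma)$. By duality, the sequence of the pair $(Q,Q\setminus\Gamma)$ contains
\[
0\to H^2(Q)\to H^2(Q\setminus\Gamma)\to H_1(\Gamma)\to H^3(Q)=0.
\]
Hence $b_2(Q)=0$, and $Q$ is a homotopy sphere.

Finally we smooth $Q$. Near $\Gamma$ we use $\pi_W\circ j^{-1}$, which also orients $Q$, and on the free orbits we use the quotient structure. In the orbifold $(M\setminus M_1)/T$, tubular neighbourhoods of the faces are given near $\Gamma$ by the coordinates $(\Phi,\zeta)$ of Lemma \ref{lem:model}, and near the double points by linear slices. They are the normal exponential maps of local product metrics. Extending these metrics to an orbifold metric extends the tubular neighbourhoods over the entire faces. Replacing each fibre $\CC/\ZZ_m$ by $\CC$ via $\zeta\mapsto\zeta^m$ gives charts compatible with those already chosen. The faces become smooth discs meeting transversally, so the embedding of $F$ given near $\Gamma$ extends to an admissible immersion. The tubular neighbourhoods form a tube, and the orbit map is a presentation.
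\end{proof}

Next we compare different tubes.

\begin{lem}\label{lem:straight}
Let $(Q,f)$ and $(Q',f')$ be admissible pairs with tubes $\iota$ and $\iota'$.
\begin{enumerate}[label=(\alph*)]
\item If the pairs are equivalent, there is an equivalence $g$ for which $\iota'^{-1}\circ g\circ\iota$ is a bundle isometry near $K$.
\item Suppose that a homeomorphism $g\colon Q\to Q'$ is a fibrewise rotation of $\nu_\Gamma$ near $f(\Gamma)$ and a diffeomorphism of orbifolds outside $f(\Gamma)$. Then the pairs are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Start with any equivalence $g$. In adapted charts at a double point, $g$ preserves both axes. The isotopy $u\mapsto g(tu)/t$, followed by polar decomposition, deforms it through maps preserving the axes to an element of $\mathrm O(2)\times\mathrm O(2)$. Cutting off the generating vector field, we obtain an equivalence that is orthogonal near each double point.

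Now conjugate $\iota'^{-1}\circ g\circ\iota$ by the fibrewise dilations of $\nu$ and $\nu'$, and apply polar decomposition to the linear limit. This deforms it to a bundle isometry. The deformation is stationary on the zero section, and also wherever the map is already a bundle isometry, in particular near the double points. So its generating vector field is well defined near $f'(K)$ and vanishes on $f'(F)$, and we can cut it off.

(b) Carry out the same two steps in the orbifold coordinates $\zeta$. This is possible because dilations and polar decomposition are compatible with the local groups. Nothing changes near $f(\Gamma)$, where $g$ is already a bundle isometry. Afterwards $g$ is orthogonal near the double points and a bundle isometry along the faces. An isometry $\zeta\mapsto a\zeta$ or $\zeta\mapsto a\bar\zeta$ induces $w\mapsto a^mw$ or $w\mapsto a^m\bar w$ on $w=\zeta^m$. Hence $g$ is now an orientation-preserving diffeomorphism $Q\to Q'$. It maps faces to faces and satisfies $g\circ f=f'$ near $\Gamma$, so Remark \ref{rem:shrink} applies.
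\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Propositions \ref{prop:realize} and \ref{prop:exist} it suffices to consider presentations $\pi\colon M\to Q$ and $\pi'\colon M'\to Q'$, and to show that $M$ and $M'$ are equivariantly diffeomorphic if and only if the pairs are equivalent.

If they are equivalent, choose $g$ as in Lemma \ref{lem:straight}(a). Near $f(\Gamma)$ it is a rotation $w\mapsto e^{i\theta(\Phi)}w$, which lifts locally to $z_1\mapsto e^{i\theta(\Phi)/m_1}z_1$. Elsewhere it carries adapted charts to adapted charts. So $g\circ\pi$ is a presentation of $M$ over $Q'$, and $M\cong M'$ by Proposition \ref{prop:realize}.

Conversely let $M=M'$. A regular neighbourhood of a graph has no second cohomology, so Lemma \ref{lem:glue} yields $j$ and $j'$ with $\pi\circ j=\iota\circ\pi_W$ and $\pi'\circ j'=\iota'\circ\pi_W$ near $W_1$. Take $\psi$ from Lemma \ref{lem:skeleton}(b) and define $g$ by $g\circ\pi=\pi'\circ\psi$. Then Lemma \ref{lem:straight}(b) applies to $g$.
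\end{proof}

\begin{rem}\label{rem:unmarked}
The unoriented diffeomorphism type of $Q$ depends only on the smooth $T$-manifold $M$. Indeed, a change of marking amounts to a change of the choices in Section \ref{sec:prelim}. Reversing all signs at a vertex merely conjugates the coordinates, so only the connection matters. Two connections can differ along $e$ only if $\alpha_2\equiv\pm\alpha_3$ modulo $\alpha_1=\alpha_e$. Then $m_2=m_3=1$, and no face borders on $e$. The two gluing maps differ by an element of $A_e$. A path from $1$ to this element, parametrized by $s\in(1,2)$, identifies the two versions of $W$ near $W_1$. In this case \eqref{eq:arm} is the Hopf map in $(z_2,\bar z_3)$ up to scaling, so $A_e$ acts linearly on $(x,w)$. The identification therefore descends to a diffeomorphism, and the proof of Proposition \ref{prop:exist} produces the same smooth structure from both versions.
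\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $f,f'\colon F\to Q$ be admissible with the same crossing numbers. Match their double points so that faces and signs correspond. Around each double point choose a coordinate ball in which the two sheets are the oriented coordinate discs. Corresponding charts induce the same orientation on $Q$, because the signs agree. Add one more ball, which meets the surface in a standard disc around a fixed interior point of $F$. By the disc theorem, applied in $Q$ and in the faces, we may assume up to equivalence that the balls are the same for $f$ and $f'$, that they have the same preimage $U\subset F$, and that $f=f'$ near $U$.

Since $F$ is connected and $\partial F\neq\emptyset$, it is a regular neighbourhood of the union of the discs $U$ and finitely many disjoint arcs with ends on $\partial U$. The complement of the open balls is a simply-connected $4$-manifold. In it the images of the arcs under $f$ and $f'$ are homotopic relative to their ends, hence isotopic by general position. So we may assume $f=f'$ on the arcs. A thin band along an arc is determined up to isotopy by the homotopy class of a unit normal field, that is, of a path in $S^2$ with given endpoints. As $\pi_1(S^2)=1$, we can arrange $f=f'$ on a neighbourhood of $U$ and the arcs. Shrinking $F$ into this neighbourhood as in Remark \ref{rem:shrink} shows that the pairs are equivalent.

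For existence, define $f$ on $U$ with the required double points, and extend it over the arcs by disjoint embedded bands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Either of (ii) and (iii) gives an equivariant homeomorphism between neighbourhoods of the sets of nonfree orbits. It preserves the orientations coming from $W$. Indeed, the orientation generator of $H^6_T(M,M\setminus\{v\},\ZZ)$ at a fixed point $v$ restricts to $\pm\alpha_1\alpha_2\alpha_3\neq0$, with the same sign for $M$ and $N$. The homeomorphism also preserves each face and its orientation, since it preserves the vertices and edges on its boundary. Hence it preserves the crossing numbers.

Now assume (i). By (b) it suffices to treat the case where $N$ has orbit space $S^4$. Let $Q$ be the orbit space of $M$, and let $\Delta$ be the complement of an open disc in $Q$. Replace a tube $T\times D^4\subset N$ around a free orbit by $T\times\Delta$. The result is presented over $S^4\#Q$ and has the same crossing numbers, so by (b) it is $M$. By Freedman's theorem \cite{FQ}, $\Delta$ is homeomorphic to $D^4$ relative to the boundary. This gives (ii).

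For (iii) we may enlarge $H$ to the kernel of a nontrivial character $\lambda\colon T\to S^1$. Every homotopy $4$-sphere is smoothly h-cobordant to $S^4$ \cite{KM}. Removing a tube around an arc gives an h-cobordism from $\Delta$ to $D^4$ that is a product along the boundary. Its product with $S^1$ is a $6$-dimensional h-cobordism with fundamental group $\ZZ$. Since $\mathrm{Wh}(\ZZ)=0$, the s-cobordism theorem \cite{Milnor} yields a diffeomorphism
\[
k=(k_1,k_2)\colon S^1\times\Delta\longrightarrow S^1\times D^4
\]
which is the identity near the boundary. The boundary is connected and carries the fundamental group, so $k_1(z,x)=ze^{i\theta(z,x)}$ for a smooth real function $\theta$ vanishing near it. Choose $\xi\in\mft$ with $\lambda(\exp r\xi)=e^{ir}$. Then
\[
T\times\Delta\longrightarrow T\times D^4,\qquad(t,x)\longmapsto\bigl(t\exp(\theta(\lambda(t),x)\,\xi),\ k_2(\lambda(t),x)\bigr)
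\]
is a map of principal $H$-bundles covering $k$, hence an $H$-equivariant diffeomorphism. It is the identity near the boundary, and we extend it by the identity to a map $M\to N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Under (i) there are no crossing numbers, so (ii) and (iii) follow from Theorem \ref{thm:main}(c). Suppose that (i) fails. We use the two mechanisms behind the examples of \cite{GKZcorr}.

If $1$ is an order, there are faces $D,D'$ of coprime orders. Let $H=T_D\cdot T_{D'}$. Each point of $f(D)\cap f(D')$ gives a component of $M^H$. By Theorem \ref{thm:main}(b) the number of these components is unbounded.

If $1$ is not an order, then $F$ is closed. Take an embedding $f_0\colon F\to S^4$, let $f_n$ be its connected sum with $n$ spun trefoils, and let $H$ be generated by all the $T_D$. In the manifold belonging to $f_n$, the set $X_n$ on which $H$ acts freely is a principal $T$-bundle over $S^4\setminus f_n(F)$. So $\pi_1(X_n)$ is finitely generated and maps onto $\pi_1(S^4\setminus f_n(F))$. The latter group arises from $\pi_1(S^4\setminus f_0(F))$ and $n$ trefoil groups by identifying meridians. Fix a transposition in the symmetric group $S_3$. The mod $2$ linking number gives a homomorphism from the first group to $S_3$ which sends the meridian to this transposition, and each trefoil group has three such homomorphisms. Hence $3^n\leq|\Hom(\pi_1(X_n),S_3)|<\infty$.

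In both cases there are infinitely many $H$-equivariant homeomorphism types, so (ii) and (iii) fail. Finally, $F$ embeds in $\RR^4$, so every homotopy $4$-sphere occurs as an orbit space. The last assertion now follows from Remark \ref{rem:unmarked} and Theorem \ref{thm:main}(b).
\end{proof}

\section{Exotic actions with four fixed points}

When $F$ is closed, the smooth and the topological classification differ even over the standard $4$-sphere.

\begin{thm}\label{thm:exotic}
There are infinitely many GKM manifolds with four fixed points and the same graph, any two of which are
\begin{enumerate}[label=(\alph*)]
\item $T$-equivariantly homeomorphic,
\item $H$-equivariantly diffeomorphic for every closed subgroup $H\neq T$,
\item not $T$-equivariantly diffeomorphic, even up to an automorphism of $T$.
\end{enumerate}
\end{thm}

Let $\alpha=(4,-1)$, $\alpha'=(1,-4)$, $\beta=(1,1)$ and $\gamma=(1,-1)$, and let $\Gamma$ be the following complete graph on four vertices.
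\begin{center}
\begin{tikzpicture}
\draw[very thick] (0,0)--(3,0)--(3,3)--(0,3)--cycle;
\draw[very thick] (0,0)--(3,3);
\draw[very thick] (3,0)--(0,3);
\foreach \p in {(0,0),(3,0),(3,3),(0,3)} \node at \p [circle,fill,inner sep=2pt]{};
\node at (-0.4,-0.2){$v_1$}; \node at (3.4,-0.2){$v_2$};
\node at (3.4,3.2){$v_3$}; \node at (-0.4,3.2){$v_4$};
\node at (1.5,-0.35){$\beta$}; \node at (1.5,3.35){$\beta$};
\node at (-0.3,1.5){$\gamma$}; \node at (3.3,1.5){$\gamma$};
\node at (0.6,1.0){$\alpha$}; \node at (2.45,1.05){$\alpha'$};
\end{tikzpicture}
\end{center}

\begin{lem}
This is an orientable GKM graph, and its surface $F$ is $\RR P^2$.
\end{lem}
\begin{proof}
At each vertex the orders are $2$, $3$ and $5$, so the labels are pairwise independent and generate $\ZZ^2$. Since $\alpha-\alpha'=3\beta$ and $\alpha+\alpha'=5\gamma$, matching $\beta$ with $\beta$, $\gamma$ with $\gamma$ and $\alpha$ with $\alpha'$ defines a connection. It has three quadrilateral faces. So $F$ is closed and has Euler characteristic $4-6+3=1$.

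Orient each $W_{v_i}$ by the complex structure whose weights are the labels as written. Every gluing map reverses the $s$-direction. Along the two edges labelled $\gamma$ it also conjugates exactly one normal coordinate, and along the other edges it conjugates none. Reversing the orientations of $W_{v_2}$ and $W_{v_3}$ therefore orients $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
By \cite[Theorem 1.1]{Miyazawa} there are smoothly embedded projective planes $P_0,P_1,\ldots\subset S^4$ which are topologically isotopic, while the pairs $(S^4,P_n)$ are pairwise nondiffeomorphic. Choose orientation-preserving homeomorphisms $g_n\colon(S^4,P_0)\to(S^4,P_n)$. Homeomorphisms of surfaces are isotopic to diffeomorphisms, and normal bundles of surfaces in topological $4$-manifolds are unique \cite[Section 9.3]{FQ}. So we may assume that $g_n$ is a diffeomorphism near $P_0$. Let $\sigma_n$ be the pullback under $g_n$ of the smooth structure of $S^4$, with $g_0$ the identity. It agrees with $\sigma_0$ near $P_0$.

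Fix a diffeomorphism $f\colon F\to P_0$ and a presentation $\pi\colon M\to S^4$ belonging to $(S^4,f)$. Over $E=S^4\setminus P_0$ this is a principal $T$-bundle. Near $P_0$ it is smooth with respect to $\sigma_n$, and by approximating a classifying map we extend this smoothing of the bundle over $(E,\sigma_n)$. We obtain a smooth $T$-manifold $M^{(n)}$ with underlying $T$-space $M$, presented by $g_n\circ\pi$ over $(S^4,g_n\circ f)$. This gives (a).

By Theorem \ref{thm:main}(a) the $M^{(n)}$ are pairwise distinct as marked manifolds. The graph has only finitely many automorphisms, even if automorphisms of $T$ are allowed. So (c) holds after passing to a subsequence.

For (b) we use smoothing theory \cite[Essay I, \S\S4--5, and Essay IV, \S10]{KS}. On a smooth manifold $Y$ of dimension at least $5$, the concordance classes of smooth structures correspond to homotopy classes of maps to $\mathrm{TOP}/\mathrm O$. They also correspond bijectively to those on $Y\times\RR$, and concordant structures are isotopic. All three statements hold relative to a neighbourhood of a closed subset. The only nonzero homotopy group of $\mathrm{TOP}/\mathrm O$ below degree $7$ is $\pi_3=\ZZ_2$.

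The concordance class of $\sigma_n\times\RR$ on $E\times\RR$, relative to the part near $P_0$, is therefore an element of
\[
H^3_c(E,\ZZ_2)\cong H_1(E,\ZZ_2)\cong\ZZ_2.
\]
Pass to a further subsequence on which it is constant, and let $n,n'$ be two of its indices. Then $E\times\RR\times[0,1]$ has a smooth structure which joins $\sigma_n\times\RR$ to $\sigma_{n'}\times\RR$ and is the product structure near $P_0$.

As before we may assume that $T/H$ is a circle. Then $Y=\pi^{-1}(E)/H$ is a principal circle bundle over $E$, with smooth structures $Y_n$ and $Y_{n'}$. Pull this bundle back to $E\times\RR\times[0,1]$ and smooth it, keeping the given smoothings at the two ends and near $P_0$. This is a concordance from $Y_n\times\RR$ to $Y_{n'}\times\RR$. As $\dim Y=5$, the identity of $Y$ is isotopic, with compact support, to a diffeomorphism $Y_n\to Y_{n'}$. Lift the isotopy to the principal $H$-bundle $\pi^{-1}(E)\to Y$, and approximate its end by a smooth bundle isomorphism. This is an $H$-equivariant diffeomorphism which is the identity outside a compact set. It extends by the identity to $M^{(n)}\to M^{(n')}$.
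\end{proof}

\section{Morse functions and Hamiltonian actions}

An invariant Morse function excludes crossings, knotted surfaces and exotic orbit spaces, whatever the graph.

\begin{thm}\label{thm:morse}
Any two GKM manifolds which are marked by the same graph and admit invariant Morse functions are $T$-equivariantly diffeomorphic.
\end{thm}
\begin{proof}
Let $h$ be an invariant Morse function on $M$. Its critical points are exactly the fixed points. The orbit over a double point would be a component of the fixed set of its isotropy group. The gradient of $h$ for an invariant metric is tangent to that set and orthogonal to the orbit, so the orbit would be critical. Hence there are no double points.

By the equivariant Morse lemma \cite{Wasserman}, near a fixed point $v$ we have $h=h(v)+\sum c_iy_i$ in suitable equivariant coordinates. All indices are even, so $h$ has exactly one local minimum and one local maximum. At the other fixed points the $c_i$ have mixed signs, and we rescale the coordinates so that $\sum c_i=0$. There $h$ is a nonconstant affine function of $\Phi$. By Lemma \ref{lem:skeleton}(a) and Proposition \ref{prop:exist} there is a presentation $\pi\colon M\to Q$ built on these coordinates.

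Near each point of $Q$ we now choose a smooth vector field, tangent to the faces. At a vertex which is not an extremum, $h$ is smooth on $Q$, and we take a constant field in a direction of $\Pi$ along which it increases. At all other points we take the image under $\pi$ of a smooth field $X$ on $M$ with $Xh>0$ away from the extrema. At the extrema, $X$ is plus or minus the radial field of $\CC^3$. It descends to a linear source or sink on $\Pi\times\CC$. Outside the one-skeleton we use \eqref{eq:seifert} and take a coordinate field tangent to the stratum, on which $h$ has no critical point.

It remains to treat a nonfixed point of an invariant sphere. In the coordinates $(s,\omega,z_2,z_3)$ we have $w=u\,\omega^{m_1}z_2^{m_2}z_3^{m_3}$, where $u$ is a positive smooth function of $(s,y_2,y_3)$ near $y_2=y_3=0$. Let $R_j$ be the radial field of the $z_j$-plane, and put $Z=y_3R_2+y_2R_3$. Then $Zs=Zx=0$ and $Zw=\mu w$, where
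\[
\mu=m_2y_3+m_3y_2+2y_2y_3(\partial_{y_2}+\partial_{y_3})\log u.
\]
Since $m_2+m_3\neq0$, the functions $(s,x,\mu)$ are coordinates on $(s,y_2,y_3)$-space near $y_2=y_3=0$. So $\partial_s\log u=a(s,x)+b\mu$ with smooth functions $a$ and $b$. The field $X=\partial_s-bZ$ satisfies $Xs=1$, $Xx=0$ and $Xw=a(s,x)w$. It thus descends to a smooth field tangent to $\{w=0\}$. On the sphere it equals $\partial_s$, so $X$ or $-X$ has the required property.

Combine these fields by a smooth partition of unity on $Q$. The function $h$ is continuous on $Q$ and increases strictly along all trajectories other than the two extrema. Near the remaining vertices this holds because $h$ is smooth there, and elsewhere because the field lifts to $M$. So every nonconstant trajectory runs from the source to the sink. Hence $Q$ is a union of two discs, and $Q\cong S^4$ by Cerf's theorem \cite{Cerf}. If $1$ is an order of $\Gamma$, Theorem \ref{thm:main}(b) completes the proof.

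Otherwise $F$ is closed and the field is tangent to $f(F)$. So $(Q,f(F))$ is glued from two standard pairs $(D^4,D^2)$ by a diffeomorphism of $(S^3,S^1)$. After composing with reflections, this diffeomorphism preserves both orientations. It preserves linking numbers, so it can be isotoped to be the identity near $S^1$. On the complementary solid torus it is then isotopic to the identity relative to the boundary, as one sees by straightening a meridian disc and applying \cite{Smale,Cerf}. Thus $(Q,f(F))$ is the standard pair $(S^4,S^2)$. By \cite{Smale}, every diffeomorphism of $S^2$ extends to a diffeomorphism of $S^4$ of either degree. So all pairs $(Q,f)$ of this kind are equivalent, and Theorem \ref{thm:main}(a) applies.
\end{proof}

For a Hamiltonian action with finitely many fixed points on a compact connected manifold, a generic component of the momentum map is an invariant Morse function with even indices. In particular the manifold is simply-connected and has no odd cohomology. By \cite[Section 4]{GKZ}, the examples of Tolman and Woodward and the Eschenburg flag are Hamiltonian GKM manifolds with isomorphic graphs. We obtain the equivariant diffeomorphism conjectured in \cite[Footnote 3]{Woodward}.

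\begin{cor}
A compact connected symplectic $6$-manifold with an effective Hamiltonian $T^2$-action satisfying the GKM conditions is determined, among such manifolds, up to equivariant diffeomorphism by its GKM graph. In particular, up to automorphisms of $T^2$, Tolman's examples (for any gluing map), Woodward's examples and $\SU(3)//T^2$ are equivariantly diffeomorphic.
\end{cor}

\end{document}
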